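# A short proof of Stefanov's sharp bound on the number of scattering poles

Claude

*Autonomous unpublished manuscript*

## 1 Introduction and Main Results

Let $P$ be a self-adjoint black box operator in $\mathbf R^n$, $n\ge3$ odd, equal to $-\Delta$ for $|x|>R_0$ (see section 2). Denote by $N(r)$ the number of its resonances in $0<|\lambda|\le r$. Bounds of order $r^n$ for $N(r)$ go back to Melrose [M] for obstacles, Zworski [Z] for potentials, Vodev [V] for second order operators, and Sjöstrand and Zworski [SjZ] for black boxes. Stefanov [S] found the best constant in such a bound for

$$M(r)=n\int_0^r\frac{N(t)}{t}\,dt .$$

His proof applies Jensen's formula to the scattering determinant. It relies on Christiansen's asymptotics of the scattering phase [C], on Olver's uniform Airy expansions of Bessel functions, and on the Phragmén–Lindelöf principle. For potentials, Dinh and Vu [DV] refined this argument and obtained the remainder $O(r^{n-1}\log r)$, and Cunningham [Cu] carried their result over to even dimensions.

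We give a proof that needs none of these tools, nor the scattering matrix. We work with a determinant on a sphere enclosing the black box, and estimate it by Hadamard's inequality and one shift of a contour.

For $\Im z>0$ let

$$\rho(z)=\log\frac{1+\sqrt{1-z^2}}{z}-\sqrt{1-z^2},\qquad \Re\sqrt{1-z^2}>0 .$$

Write $a_+=\max(a,0)$ and $\tau_n=(2\pi)^{-n}\operatorname{vol}^2(B(0,1))$. Stefanov's constant is

$$c_n=2\tau_n+A_{S^{n-1}}=\frac{2n}{\pi(n-2)!}\int_{\Im z>0}\frac{[-\Re\rho(z)]_+}{|z|^{n+2}}\,dx\,dy,\qquad z=x+iy. \tag{1}$$

We take (1) as the definition of $A_{S^{n-1}}$. Fix $R>R_0$, and let $P^\sharp$ be $P$ restricted to $B(0,R)$ with Dirichlet conditions. Let $N^\sharp(r)$ count its eigenvalues in $(0,r^2]$, and set $M^\sharp(r)=n\int_0^rN^\sharp(t)t^{-1}dt$. The main result of [S], Theorem 2 of the arXiv version, is stated as

$$\big|M(r)-2\big(N^\sharp(r)-\tau_nR^nr^n\big)\big|\le c_nR_0^nr^n+o(r^n). \tag{2}$$

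This statement needs two corrections.

First, the proof in [S] produces $M^\sharp$ and then replaces it by $N^\sharp$ (Proposition 2 there). This is legitimate when $N^\sharp$ obeys a Weyl law. Under the stated hypotheses alone, both halves of (2) can fail.

Second, that proof bounds the scattering determinant from above only, so it gives only the upper half of (2). With resonances defined as in [S], as the poles in $\Im\lambda<0$, the lower half is false even under a Weyl law.

Section 8 gives counterexamples for both points. We therefore keep $M^\sharp$, and we count **all** non-zero poles of the continued resolvent as resonances, including the real ones. This can only increase $M(r)$, so our upper bounds also hold with the definition in [S].

**Theorem 1** *Let $P$ satisfy the assumptions of section 2, let $R>R_0$, and set*

$$E_R(r)=M(r)-2\big(M^\sharp(r)-\tau_nR^nr^n\big).$$

*(a) With no condition on the growth of $N^\sharp$,*

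$$E_R(r)\le c_nR_0^nr^n+o(r^n),\quad\text{as } r\to\infty .$$

*(b) If $N^\sharp(r)=O(r^n)$, the opposite bound holds in logarithmic mean:*

$$\liminf_{X\to\infty}\frac1{\log X}\int_1^X\frac{E_R(r)}{r^n}\,\frac{dr}{r}\ge-c_nR_0^n .$$

Part (a) is the estimate established in [S], with the same constant and without the growth and regularity hypotheses on $N^\sharp$ made there. Its proof ends in section 6. Part (b) is a supplement. We do not prove a pointwise lower bound for general $P$, and [S] contains no proof of one.

**Corollary 1** *Suppose that $N^\sharp(r)=ar^n+o(r^n)$, as is the case for smooth obstacles, bounded potentials and smooth metrics. Then the upper half of (2) holds, and in particular*

$$M(r)\le 2N^\sharp(r)+A_{S^{n-1}}R_0^nr^n+o(r^n).$$

*The lower half of (2) holds as well if $M(r)/r^n$ has a limit, or if $2(a-\tau_nR^n)\le c_nR_0^n$. The last condition covers obstacles and potentials.*

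Several of the ideas below come from earlier work. Determinants of layer potentials that see both interior eigenvalues and exterior scattering were studied by Eckmann and Pillet [EP]; see also Zelditch [Ze]. Comparing the free resolvent at $\lambda$ and $-\lambda$ is standard in resonance counting [V], [Fr], [DZ]. Diagonalizing in spherical harmonics to reach the constant (1) is Stefanov's idea. Lemmas 2 and 3 adapt the classical proof of Kapteyn's inequality [W, §8.7] to the sphere.

## 2 Review of the black box setting

Let $P\ge -C$ be self-adjoint on $\mathcal H=\mathcal H_{R_0}\oplus L^2(\mathbf R^n\setminus B(0,R_0))$, with domain $\mathcal D$. We assume the following.

- Each $u\in\mathcal D$ is $H^2$ in $|x|>R_0$, and $Pu=-\Delta u$ there.
- Each $H^2$ function vanishing near $\overline{B(0,R_0)}$ belongs to $\mathcal D$.
- The operator $\mathbf 1_{B(0,R_0)}(P+i)^{-1}$ is compact.

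The hypotheses of [S] imply these. Put $\Gamma=\{|x|=R\}$. Fix $R_1\in(R_0,R)$ and $\chi\in C_0^\infty(B(0,R_1))$ equal to $1$ near $\overline{B(0,R_0)}$.

We use the following standard facts [SjZ], [DZ, Chapter 4]. The operator $P^\sharp$ acts in $\mathcal H^\sharp=\mathcal H_{R_0}\oplus L^2(R_0<|x|<R)$, with domain

$$\mathcal D^\sharp=\{w;\ \chi w\in\mathcal D,\ (1-\chi)w\in H^2,\ w|_\Gamma=0\}.$$

It is self-adjoint and bounded below, and $\mathcal R^\sharp(\lambda)=(P^\sharp-\lambda^2)^{-1}$ is compact. We extend elements of $\mathcal H^\sharp$ by zero to $|x|>R$. The resolvent $\mathcal R(\lambda)=(P-\lambda^2)^{-1}:\mathcal H_{\rm comp}\to\mathcal D_{\rm loc}$ continues meromorphically from $\Im\lambda>0$ to $\mathbf C$, with poles of finite rank. The multiplicity of $\lambda_0\neq0$ as a resonance is

$$m(\lambda_0)=\operatorname{rank}\oint_{\lambda_0}\mathcal R(\lambda)\,2\lambda\,d\lambda .$$

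The free resolvent is convolution with a kernel $G_\lambda$, entire in $\lambda$, which satisfies [DZ, §3.1]

$$G_\lambda(x)=e^{i\lambda|x|}|x|^{2-n}p_n(\lambda|x|),\qquad G_\lambda(x)-G_{-\lambda}(x)=\kappa_n\lambda^{n-2}\int_{S^{n-1}}e^{i\lambda x\cdot\xi}\,d\xi . \tag{3}$$

Here $p_n$ is a polynomial of degree $(n-3)/2$ and $\kappa_n\ne0$ is a constant.

For $\phi\in\mathcal B:=H^{1/2}(\Gamma)$, the single layer potential

$$V(\lambda)\phi(x)=\int_\Gamma G_\lambda(x-y)\phi(y)\,dS_y$$

solves $(\Delta+\lambda^2)v=0$ off $\Gamma$. It is locally $H^2$ up to $\Gamma$ on each side, and is entire in $\lambda$ in these norms. Its two traces on $\Gamma$ agree, and the jump of its radial derivative (interior minus exterior) equals $\phi$; see [Mc]. The radial derivative at $\Gamma$ defines a bounded map $\partial_r:\mathcal D^\sharp\to\mathcal B$, which has a bounded right inverse by the trace theorem.

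Finally, we recall the Gohberg–Sigal theorem [GS], [DZ, Appendix C]. Let $A(\lambda)$ be an operator family that is meromorphic near $\lambda_0$ and invertible in a punctured neighborhood. Suppose that its singular Laurent coefficients have finite rank and its constant coefficient is Fredholm. Then

$$\operatorname{ord}_{\lambda_0}A:=\frac1{2\pi i}\operatorname{tr}\oint_{\lambda_0}A^{-1}A'\,d\lambda$$

is an integer with the following properties.

(i) It is additive under products and direct sums.

(ii) If $A-I$ is meromorphic with values in the trace class, it is the order of $\det A$ at $\lambda_0$.

(iii) If $A$ is holomorphic, it is the dimension of the space of singular parts at $\lambda_0$ of the functions $A(\lambda)^{-1}f(\lambda)$, with $f$ holomorphic.

Resonances have a description like (iii).

**Lemma 1** *For $\lambda_0\ne0$, let $\mathcal S$ be the space of singular parts at $\lambda_0$ of $\mathcal R(\lambda)f(\lambda)$, with $f$ holomorphic and $\mathcal H^\sharp$-valued. Then $\dim\mathcal S=m(\lambda_0)$.*

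*Proof:* Allowing $f$ to have any fixed compact support does not enlarge $\mathcal S$. Indeed, $v=G_\lambda*(\mathbf 1_{|x|>R}f)$ is holomorphic, and

$$\mathcal R(\lambda)\mathbf 1_{|x|>R}f=(1-\chi)v-\mathcal R(\lambda)[\Delta,\chi]v$$

for $\Im\lambda>0$, hence for all $\lambda$.

Expand in $\zeta=\lambda^2-\lambda_0^2$. Let $\sum_{j\ge1} A_j\zeta^{-j}$ and $\sum_{j\ge1} u_j\zeta^{-j}$ be the singular parts of $\mathcal R$ and $\mathcal Rf$. Since $(P-\lambda^2)\mathcal Rf=f$, we have $u_{j+1}=(P-\lambda_0^2)u_j$, so $u_1$ determines the whole singular part. As $f$ varies, $u_1$ runs through $\sum_j\operatorname{Ran}A_j$.

On the compactly supported elements of $\mathcal D$, which are dense, $\mathcal R(P-\lambda^2)=I$ gives $A_{j+1}=A_j(P-\lambda_0^2)$. The ranks are finite, so $\sum_j\operatorname{Ran}A_j=\operatorname{Ran}A_1$. This space has dimension $m(\lambda_0)$. $\square$

## 3 A determinant on the sphere

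Define

$$L(\lambda)=[\Delta,\chi]V(\lambda),\qquad K(\lambda)=-\partial_r\mathcal R^\sharp(\lambda)L(\lambda),\qquad F(\lambda)=\det(I+K(\lambda)).$$

The operator $L(\lambda):\mathcal B\to\mathcal H^\sharp$ has a smooth kernel because $\operatorname{supp}\chi$ does not meet $\Gamma$. It is therefore entire with values in the trace class, and $F$ is meromorphic in $\mathbf C$.

As $t\to+\infty$, the norm of $L(it)$ decays exponentially by (3), while $\partial_r\mathcal R^\sharp(it)$ stays bounded. So $I+K(it)$ is invertible for large $t$, and $F\not\equiv0$.

Let $m^\sharp(\lambda)=\dim\ker(P^\sharp-\lambda^2)$, and let $m_0^\sharp(\lambda)$ be the same number for the Dirichlet Laplacian in $B(0,R)$.

**Proposition 1** *For every $\lambda_0\neq0$,*

$$\operatorname{ord}_{\lambda_0}F=m(\lambda_0)+m^\sharp_0(\lambda_0)-m^\sharp(\lambda_0).$$

*Proof:* Consider the entire family $T(\lambda):\mathcal D^\sharp\oplus\mathcal B\to\mathcal H^\sharp\oplus\mathcal B$ given by

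$$T=\begin{pmatrix}P^\sharp-\lambda^2&L\\ \partial_r&I\end{pmatrix}
=\begin{pmatrix}I&0\\ \partial_r\mathcal R^\sharp&I\end{pmatrix}
\begin{pmatrix}P^\sharp-\lambda^2&0\\0&I+K\end{pmatrix}
\begin{pmatrix}I&\mathcal R^\sharp L\\0&I\end{pmatrix}.$$

It is invertible at $\lambda=it$ for large $t$, and $T(\lambda)-T(it)$ is compact. So $T$ is Fredholm and $T^{-1}$ is meromorphic. The two triangular factors have order zero, because for them $A^{-1}A'=A'$. By (i)–(iii),

$$\operatorname{ord}_{\lambda_0}T=m^\sharp(\lambda_0)+\operatorname{ord}_{\lambda_0}F. \tag{4}$$

We now compute the left side in another way. To a pair $(w,\phi)$ associate

$$u=w+(1-\chi)V(\lambda)\phi .$$

This function has no jump across $\Gamma$, and it solves $(\Delta+\lambda^2)u=0$ in $|x|>R$. Moreover,

$$T(w,\phi)=\big((P-\lambda^2)u|_{|x|<R},\ \text{jump of }\partial_ru\text{ across }\Gamma\big). \tag{5}$$

Let $Z$ be the space of singular parts of the meromorphic germs $(w,\phi)$ at $\lambda_0$ for which $T(w,\phi)$ is holomorphic. By (iii), $\dim Z=\operatorname{ord}_{\lambda_0}T$. Consider the linear map on $Z$ that takes $(w,\phi)$ to the singular part of $u$.

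*Its range is $\mathcal S$.* Since $\partial_r$ has a right inverse, we can change $w$ by a holomorphic term so that $T(w,\phi)=(f,0)$. Every holomorphic $f$ occurs in this way.

For fixed $f\in\mathcal H^\sharp$ and $\Im\lambda>0$, the function $u$ associated with $T^{-1}(f,0)$ decays exponentially. By (5), it lies in $\mathcal D$ and solves $(P-\lambda^2)u=f$. Thus $u=\mathcal R(\lambda)f$, and this identity continues to all $\lambda$.

*Its kernel does not depend on $P$, up to isomorphism.* Let $Z_0$ be the space of singular parts of the germs $\phi$ for which $V\phi|_{|x|>R}$ is holomorphic. If $u$ is holomorphic, then the singular part of $\phi$ lies in $Z_0$, and it determines that of $w=u-(1-\chi)V\phi$.

Conversely, given such a $\phi$, let $w$ be minus the singular part of $(1-\chi)V\phi$. Its coefficients vanish in $|x|>R$, hence on $\Gamma$, so they lie in $\mathcal D^\sharp$. Then $u$ is holomorphic, and by (5) so is $T(w,\phi)$. The kernel is therefore isomorphic to $Z_0$.

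Together with (4) and Lemma 1, this gives

$$m^\sharp(\lambda_0)+\operatorname{ord}_{\lambda_0}F=m(\lambda_0)+\dim Z_0 .$$

To find $\dim Z_0$, apply this identity to $P=-\Delta$. In that case $m=0$, and $\mathcal R^\sharp L\phi=-\chi V\phi$ vanishes near $\Gamma$, so $F=1$. Hence $\dim Z_0=m_0^\sharp(\lambda_0)$. $\square$

## 4 Preliminaries about spherical harmonics

The spherical harmonics of degree $l$ on $S^{n-1}$ form a space of dimension

$$d_l=\frac{2l^{n-2}}{(n-2)!}+O(l^{n-3}).$$

By the Funk–Hecke theorem, an integral operator on $S^{n-1}$ with kernel $f(\omega\cdot\omega')$ acts on this space as a scalar, which we call $f_l$. For $\eta\ge0$, let $\mathcal E_\eta=\{\cos\alpha;\ |\Im\alpha|\le\eta\}$. This is the filled ellipse with semiaxes $\cosh\eta$ and $\sinh\eta$.

**Lemma 2** *If $f$ is holomorphic near $\mathcal E_\eta$, then $|f_l|\le|S^{n-1}|\,e^{-l\eta}\max_{\mathcal E_\eta}|f|$.*

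*Proof:* Apply the operator to $(\omega_1+i\omega_2)^l$ and evaluate at $(1,0,\dots,0)$. This gives

$$f_l=\int_{S^{n-1}}f(\omega_1)(\omega_1+i\omega_2)^l\,d\omega .$$

Write $\omega_1+i\omega_2=\sigma e^{i\alpha}$ with $0\le\sigma\le1$, and integrate first in $\alpha$. The integrand $f(\sigma\cos\alpha)\sigma^le^{il\alpha}$ is periodic, and $\sigma\mathcal E_\eta\subset\mathcal E_\eta$. Moving the contour to $\Im\alpha=\eta$ gives the bound. $\square$

Let $e_l(z)$ be the scalar $f_l$ for $f(s)=e^{izs}$, where $z=x+iy$. The maximum of $\Re(izs)$ over $s\in\mathcal E_\eta$ is $(x^2\sinh^2\eta+y^2\cosh^2\eta)^{1/2}$. Lemma 2 then gives

$$|e_l(z)|\le Ce^{\psi(z,l)},\qquad \psi(z,s):=\inf_{\eta\ge0}\Big\{\big(x^2\sinh^2\eta+y^2\cosh^2\eta\big)^{1/2}-s\eta\Big\}. \tag{6}$$

For $0<\theta<\pi$, set

$$h(\theta)=\frac4{(n-2)!}\int_0^\infty[-\Re\rho(te^{i\theta})]_+\frac{dt}{t^{n+1}},$$

and let $h(\theta)=0$ for $\pi\le\theta\le2\pi$. We extend $h$ periodically. In polar coordinates, (1) reads

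$$\frac n{2\pi}\int_0^{2\pi}h(\theta)\,d\theta=c_n . \tag{7}$$

**Lemma 3** *For $\Im z>0$ and $|z|\ge1$,*

$$2\sum_{l\ge0}d_l\,\psi(z,l)_+\le h(\arg z)|z|^n+C|z|^{n-1}.$$

*Proof:* We first show that

$$\psi(z,s)\le-s\,\Re\rho(z/s)\quad\text{for }\Im z>0,\ s>0. \tag{8}$$

By homogeneity we may take $s=1$. Define $w=\eta+i\beta$ by $e^{\pm w}=(1\pm\sqrt{1-z^2})/z$. Then $\eta>0$, $\cosh w=1/z$ and $\rho(z)=w-\tanh w$. Consequently

$$x=\frac{\cosh\eta\cos\beta}{|\cosh w|^2},\qquad y=-\frac{\sinh\eta\sin\beta}{|\cosh w|^2}.$$

With this $\eta$, the expression in braces in (6) equals

$$\frac{\sinh\eta\cosh\eta}{|\cosh w|^2}-\eta=\Re\tanh w-\eta=-\Re\rho(z),$$

which proves (8).

Next, $\psi(z,s)$ is non-increasing in $s$. Taking $\eta=0$ shows that $\psi\le|z|$, and taking $\eta=1$ shows that $\psi\le0$ for $s\ge2|z|$. For $1\le l\le2|z|$ and $l-1\le s\le l$, we have $d_l\le 2s^{n-2}/(n-2)!+C|z|^{n-3}$. The left side of the lemma is therefore at most

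$$\frac4{(n-2)!}\int_0^\infty s^{n-2}\psi(z,s)_+\,ds+C|z|^{n-1}.$$

Insert (8) and substitute $t=|z|/s$. $\square$

## 5 Sharp estimate of the determinant $F(\lambda)$

**Theorem 2** *For large $r$ and $\sin2\theta\neq0$,*

$$\log|F(re^{i\theta})|\le h(\theta+\pi)R^nr^n+Cr^{n-1}\big(\log r+|\sin2\theta|^{-1/2}\big).$$

*Proof:* Let $\lambda=re^{i\theta}$. Choose an orthonormal basis $\{Y\}$ of $\mathcal B$ consisting of spherical harmonics. Hadamard's inequality, applied to the finite sections of $I+K$, gives

$$\log|F(\lambda)|\le\sum_Y\log\big(1+\|K(\lambda)Y\|\big). \tag{9}$$

If $Y$ has degree $l$, then $V(\lambda)Y(t\omega)=v_l(\lambda,t)Y(\omega)$ for $0\le t\le R_1$. Here $v_l=R^{n-1}f_l$, where $f(s)$ is the value of $G_\lambda$ at $|x|=(R^2+t^2-2Rts)^{1/2}$.

Since $|\Im\lambda^2|=r^2|\sin2\theta|$, the spectral theorem bounds the norm of $\mathcal R^\sharp(\lambda):\mathcal H^\sharp\to\mathcal D^\sharp$ by $C/|\sin2\theta|$. For solutions of $(\Delta+\lambda^2)v=0$ in $B(0,R_1)$, the interior gradient estimate gives $\|[\Delta,\chi]v\|\le Cr\|v\|_{L^2(B(0,R_1))}$. Thus

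$$\|K(\lambda)Y\|\le\frac{Cr}{|\sin2\theta|}\max_{t\le R_1}|v_l(\lambda,t)|. \tag{10}$$

We need three bounds on $v_l$, each uniform in $t\le R_1$. For a small fixed $\eta>0$, the real part of $R^2+t^2-2Rts$ has a positive lower bound on $\mathcal E_\eta$. Lemma 2 and the first formula in (3) then give

$$|v_l(\lambda,t)|\le Ce^{Cr-\eta l}. \tag{11}$$

The same formula, used on $[-1,1]$ only, gives

$$|v_l(\lambda,t)|\le Cr^{n}\quad\text{if }\Im\lambda>0. \tag{12}$$

The second formula in (3) yields

$$v_l(\lambda,t)-v_l(-\lambda,t)=\kappa_n\lambda^{n-2}R^{n-1}e_l(\lambda t)\,e_l(-\lambda R).$$

By its definition, $\psi(\lambda t,l)\le\psi(-\lambda R,l)$. So (6) and (12) give

$$|v_l(\lambda,t)|\le Cr^{n}\exp\big(2\psi(-\lambda R,l)_+\big)\quad\text{if }\Im\lambda<0. \tag{13}$$

Fix a large constant $C_1$. For $l>C_1r$, (10) and (11) show that $\|KY\|\le e^{-\eta l/2}/|\sin2\theta|$. Since $\log(1+a)\le\sqrt a$, these degrees contribute at most $C|\sin2\theta|^{-1/2}$ to (9).

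There are $O(r^{n-1})$ remaining basis vectors. By (10), (12) and (13), each contributes at most $C\log r+|\sin2\theta|^{-1/2}$, plus $2\psi(-\lambda R,l)_+$ when $\Im\lambda<0$. Lemma 3 with $z=-\lambda R$ bounds the sum of these last terms. $\square$

## 6 Proof of Theorem 1(a)

Let $M_0^\sharp$ be the function $M^\sharp$ for the Dirichlet Laplacian in $B(0,R)$. Each positive eigenvalue $\mu^2$ corresponds to the two points $\pm\mu$, so Proposition 1 and Jensen's formula give

$$M(r)+2M_0^\sharp(r)-2M^\sharp(r)=\frac n{2\pi}\int_0^{2\pi}\log|F(re^{i\theta})|\,d\theta+O(\log r). \tag{14}$$

The error term accounts for $\lambda=0$ and for the finitely many negative eigenvalues of $P^\sharp$. By Weyl's law, $M_0^\sharp(r)=\tau_nR^nr^n+o(r^n)$, so the left side of (14) is $E_R(r)+o(r^n)$.

The bound in Theorem 2 is non-negative and integrable in $\theta$. By (7),

$$\frac n{2\pi}\int_0^{2\pi}\big(\log|F(re^{i\theta})|\big)_+\,d\theta\le c_nR^nr^n+O(r^{n-1}\log r). \tag{15}$$

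Hence $E_R(r)\le c_nR^nr^n+o(r^n)$ for every $R>R_0$.

It remains to replace $R^n$ by $R_0^n$. Let $R_0<R'<R$, and indicate the radius by a subscript. An extra Dirichlet condition on $|x|=R'$ can only raise the eigenvalues, by the min-max principle. Weyl's law in the shell $R'<|x|<R$ then gives

$$N^\sharp_R(t)\ge N^\sharp_{R'}(t)+\tau_n(R^n-R'^n)t^n-o(t^n).$$

Therefore

$$E_R(r)\le E_{R'}(r)+o(r^n)\le c_nR'^nr^n+o(r^n).$$

Take $\limsup E_R(r)/r^n$ and let $R'\to R_0$. $\square$

## 7 The lower bound, proof of Theorem 1(b) and Corollary 1

*Proof of Theorem 1(b):* Let $u=\log|F|$. Since $M\ge0$ and $M^\sharp=O(r^n)$, (14) and (15) imply

$$\int_0^{2\pi}|u(re^{i\theta})|\,d\theta=O(r^n). \tag{16}$$

Define a $\pi$-periodic function $g\ge0$ by

$$g(\theta)=\frac{1-\cos n\theta}{n^2}\ \text{ for }|\theta|\le\frac\pi n,\qquad g(\theta)=\frac2{n^2}\ \text{ for }\frac\pi n\le\theta\le\pi-\frac\pi n .$$

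Then $g\in C^{1,1}$, $g(0)=g(\pi)=0$, and $g''+n^2g$ takes only the values $1$ and $2$.

Fix a large $r_0$ such that all poles of $F$ in $|\lambda|\ge r_0$ are real. Let $0\le\beta(r)\le1$ be a cutoff supported in $[r_0,2X]$ and equal to $1$ on $[2r_0,X]$, with $r\beta'$ and $r^2\beta''$ bounded uniformly in $X$. The test function $\Psi=\beta(r)r^{-n}g(\theta)$ is non-negative and vanishes at the poles of $F$. Hence

$$\int_{\mathbf C}u\,\Delta\Psi=2\pi\sum_\lambda\Psi(\lambda)\operatorname{ord}_\lambda F\ge0 .$$

On $2r_0\le r\le X$ we have $\Delta\Psi=r^{-n-2}(g''+n^2g)$, and $u\cdot(g''+n^2g)\le u+u_+$. By (16), the two transition rings contribute $O(1)$. Thus

$$\int_{2r_0}^X\int_0^{2\pi}(u+u_+)\,d\theta\,\frac{dr}{r^{n+1}}\ge-C .$$

With (14) and (15), this proves (b) with $R^n$ in place of $R_0^n$.

To finish as in section 6, we need $E_R\ge E_{R'}-o(r^n)$ for $R_0<R'<R$. Take $R''\in(R_0,R')$ and smooth functions with $\chi_1^2+\chi_2^2=1$, where $\chi_1\in C_0^\infty(B(0,R'))$ equals $1$ near $\overline{B(0,R'')}$. The map $w\mapsto(\chi_1w,\chi_2w)$ is an isometry into $\mathcal H^\sharp_{R'}\oplus L^2(R''<|x|<R)$, and it raises the quadratic form by at most $C\|w\|^2$. By the min-max principle,

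$$N_R^\sharp(t)\le N^\sharp_{R'}(t+1)+\tau_n(R^n-R''^n)t^n+o(t^n).$$

Since $N^\sharp_{R'}(t)=O(t^n)$, the shift by $1$ changes $M^\sharp_{R'}$ only by $O(r^{n-1})$. Letting $R''\to R'$ gives the required inequality. $\square$

*Proof of Corollary 1:* Here $M^\sharp=N^\sharp+o(r^n)$, so Theorem 1(a) is the upper half of (2). The displayed bound follows from $c_n=2\tau_n+A_{S^{n-1}}$ and $R>R_0$. If $M(r)/r^n$ converges, so does $E_R(r)/r^n$, and Theorem 1(b) bounds the limit from below. If $2(a-\tau_nR^n)\le c_nR_0^n$, the lower half follows from $M\ge0$. For obstacles and potentials, $a\le\tau_nR^n$. $\square$

## 8 Counterexamples to (2)

Besides the conditions of section 2, the hypotheses in [S] are

$$N^\sharp(r)=O(r^n),\qquad N^\sharp(r+1)-N^\sharp(r)=o(r^n),$$

and that $\mathbf 1_{B(0,R_0)}(P+i)^{-m_0}$ is of trace class for some $m_0$. Both examples below satisfy them.

Let $Q=\operatorname{diag}(q_j^2)$ on $\ell^2$, where $0<q_1<q_2<\cdots$ have counting function $N_Q$. Put $M_Q(r)=n\int_0^rN_Q(t)t^{-1}dt$ and $\mathcal H_{R_0}=L^2(B(0,R_0))\oplus\ell^2$.

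**Example 1.** Let $P=-\Delta\oplus Q$, with $N_Q(r)=\lfloor ar^n\rfloor$. There are no poles in $\Im\lambda<0$, while $N^\sharp(r)-\tau_nR^nr^n=ar^n+o(r^n)$. If real poles are not counted, the lower half of (2) fails as soon as $2a>c_nR_0^n$. It fails in the mean as well.

**Example 2.** We show that both halves of (2) can fail, whether or not real poles are counted. Take $N_Q(r)=\lfloor ar^n(2+\sin\log r)\rfloor$. Integration gives

$$M_Q(r)-N_Q(r)=-ar^n\,\frac{\sin\log r+n\cos\log r}{n^2+1}+O(\log r). \tag{17}$$

Let $f$ be the characteristic function of a cube in $B(0,R_0)$, let $\epsilon\in\ell^2$ have positive entries, and set

$$P(u,\xi)=\big(-\Delta u+\langle\xi,\epsilon\rangle f,\ Q\xi+\langle u,f\rangle\epsilon\big).$$

This is a rank two perturbation of $-\Delta\oplus Q$, so $N^\sharp=N_Q+\tau_nR^nr^n+o(r^n)$. Solving the resolvent equation, we find

$$\big\langle\mathcal R(\lambda)(0,\epsilon),(0,\epsilon)\big\rangle=\frac{b}{1-\gamma b},\qquad b(\lambda)=\sum_k\frac{\epsilon_k^2}{q_k^2-\lambda^2},\quad \gamma(\lambda)=\langle G_\lambda*f,f\rangle .$$

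So every zero of $1-\gamma b$ is a resonance. The entire function $\gamma$ is bounded in $|\Im\lambda|\le1$, by the standard bound on the cut-off free resolvent [DZ, §3.1]. By (3), $\Im\gamma\ne0$ on $\mathbf R\setminus\{0\}$, because $\hat f$ does not vanish identically on any sphere.

Choose disjoint closed discs centered at $\pm q_j$, with radii $\delta_j\le2^{-j}\min(1,q_j)$. On all the boundary circles, $|b|\le\sum_k\epsilon_k^2\delta_k^{-2}$. We can therefore choose $\epsilon$ so that $|\gamma b|<1$ there. The function $1-\gamma b$ has one simple pole in each disc, so by the argument principle it has one zero there.

That zero is not real, since $b$ is real on $\mathbf R$ and $\gamma$ is not. It is not in $\Im\lambda>0$, since $P$ is self-adjoint. Thus the poles in $\Im\lambda<0$ alone give $M\ge2M_Q-O(1)$. On the other hand, Theorem 1(a) gives $M\le2M_Q+c_nR_0^nr^n+o(r^n)$.

It follows that $M-2(N^\sharp-\tau_nR^nr^n)$ differs from $2(M_Q-N_Q)$ by at most $c_nR_0^nr^n+o(r^n)$. By (17), both halves of (2) fail when $a>\sqrt{n^2+1}\,c_nR_0^n$.
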